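\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the non-quasiconvexity embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Kapovich proved that every non-elementary torsion-free word hyperbolic
group embeds in a word hyperbolic group as a non-quasiconvex subgroup. We give
a short proof, using only basic hyperbolic geometry and the Bestvina--Feighn
combination theorem. The construction of a malnormal free subgroup, which is
the difficult step, is reduced to a pigeonhole argument.
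\end{abstract}

\maketitle

\section{Introduction}

Among the finitely generated subgroups of a word hyperbolic group, the
quasiconvex ones are those whose own word metric is comparable to the metric
of the ambient group. Not all finitely generated subgroups are of this kind.
The classical counterexamples are normal subgroups, such as the kernels in the
construction of E.~Rips \cite{Ri} and the fiber groups of closed hyperbolic
3-manifolds that fiber over the circle.

On the other hand, M.~Gromov \cite{Gr} showed that cyclic subgroups are always
quasiconvex. Following I.~Kapovich \cite{Kap}, call a hyperbolic group
\emph{absolutely quasiconvex} if it is quasiconvex in every hyperbolic group
containing it. Kapovich showed that, in the absence of torsion, there are no
examples besides the cyclic groups. The purpose of this paper is to give a
simpler proof of his two theorems.

\begin{theoremA}[Kapovich]
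Every torsion-free word hyperbolic group $G$ which is not virtually cyclic is
a non-quasiconvex subgroup of some word hyperbolic group $G^*$.
\end{theoremA}

\begin{theoremB}[Kapovich]
A torsion-free absolutely quasiconvex group is trivial or infinite cyclic.
\end{theoremB}

The group $G^*$ is explicit. Let $a,b$ be high powers of any two non-commuting
elements of $G$. Then for every sufficiently large $N$ we may take
\begin{equation}\label{eq:main}
G^*=\langle\, G,t \mid t^{-1}at=a^Nb^{3N}a^N,\ \ t^{-1}bt=b^Na^{3N}b^N\,\rangle .
\end{equation}

The difficulty in Theorem A is to find a malnormal quasiconvex free subgroup
of $G$. In \cite{Kap} one starts with a quasiconvex free subgroup $K$ and
proves that its intersections with its other conjugates fall into finitely
many conjugacy classes and have infinite index. This uses virtual normalizers,
Stallings' theorem on virtually free groups, and the work on widths of
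subgroups in \cite{GMRS}. A series of fifteen statements about free groups,
one of them verified by computer, then yields a malnormal subgroup of $K$
avoiding the conjugates of all these intersections.

D.~Kielak and M.~Linton \cite[Theorem 1.11]{KL} strengthened this result. They
kept the reduction to free groups and gave a much shorter proof of the free
group step, using Jitsukawa's theorem that generic subgroups are malnormal.
R.~Halder and P.~Sardar \cite{HS} extended Theorem A to groups with torsion,
which we do not consider, by means of commensurators, limit sets and coned-off
graphs. Malnormal free subgroups also come out of the theory of hyperbolically
embedded subgroups \cite{DGO}. Given such a subgroup, P.~Dani and T.~Riley
\cite{DR} use combination theorems for relatively hyperbolic groups to realize
many distortion functions for $G$.

Our proof needs no information about the intersections of conjugates of $K$.
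Consider two lines in the Cayley tree of $K=F(a,b)$ whose labels consist of
long powers of $a$ and $b$. If an element $g\in G$ moves the first line close
to the second, then it takes a point where the letter changes \emph{exactly}
to a vertex of the tree, and therefore $g\in K$ (Lemma \ref{lem:corner}). What
remains is a question about one explicit subgroup of $F(a,b)$, which is
answered by looking at the exponents (Lemma \ref{lem:free}). We also observe
that only one of the two associated subgroups in \eqref{eq:main} has to be
malnormal, so that a single pair of words gives both malnormality and
distortion.

Several ingredients are borrowed. The HNN-extension along an expanding
endomorphism, the flaring estimate and the shape of the words in
\eqref{eq:main} all come from \cite{Kap} (Section 5 and Proposition 6.15 of
the arXiv version). That fellow travelling of long powers forces an algebraic
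relation is a standard principle, used systematically by A.~Olshanskii
\cite{Ol}. The earlier argument closest in spirit to ours is that of
A.~Minasyan, A.~Olshanskii and D.~Sonkin \cite{MOS}, who prove malnormality by
comparing two paths labeled by special long words. Here the comparison is made
at a single point of the path, and no theory of such words is required.

\section{Preliminary facts and definitions}

Throughout, $G$ is a torsion-free word hyperbolic group which is not virtually
cyclic. Fix a finite generating set, with word length $|\cdot|$ and metric
$d(g,h)=|g^{-1}h|$. Write
$(p\cdot q)_w=\frac12\bigl(d(w,p)+d(w,q)-d(p,q)\bigr)$, and fix $\delta\ge0$
such that
\begin{equation}\label{eq:delta}
(p\cdot r)_w\ge\min\{(p\cdot q)_w,(q\cdot r)_w\}-\delta
\qquad\text{for all } p,q,r,w\in G.
\end{equation}
The centralizer of $g$ in $G$ is denoted by $C(g)$. A subgroup $H$ of a group
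$L$ is \emph{malnormal} in $L$ if $gHg^{-1}\cap H=1$ for all
$g\in L\setminus H$. A finitely generated subgroup of a hyperbolic group is
\emph{quasiconvex} if and only if its inclusion is a quasi-isometric embedding
\cite[III.$\Gamma$.3.6]{BH}.

We will use three textbook facts.

\begin{proposition}\label{prop:facts}
\begin{enumerate}
\item If $g\ne1$, then $n\mapsto g^n$ is a quasi-isometric embedding of
$\mathbb Z$ in $G$, and $C(g)$ is infinite cyclic.
\item If two quasigeodesic rays $(p_n)$, $(q_n)$ in $G$ are at infinite
Hausdorff distance, then the products $(p_n\cdot q_n)_1$ are bounded.
\item For every $\mu\ge1$ there is $R\ge0$ with the following property. If two
bi-infinite sequences in $G$, each satisfying
$|i-j|\le d(p_i,p_j)\le\mu|i-j|$, are at finite Hausdorff distance, then they
are at Hausdorff distance at most $R$.
\end{enumerate}
\end{proposition}

For (1) see \cite[III.$\Gamma$.3.10]{BH}, and recall that a torsion-free
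virtually cyclic group is cyclic. In (2) the rays converge to distinct
boundary points \cite[III.H.3]{BH}. Part (3) is the stability of
quasigeodesics \cite[III.H.1.7]{BH}, applied to long subsegments, together
with the slimness of geodesic quadrilaterals.

By (1), $G$ is non-abelian, and
\begin{align}
C(g^i)&=C(g) &&\text{if } g\ne1 \text{ and } i\ne0,\label{eq:power}\\
C(u)\cap C(v)&=1 &&\text{if } uv\ne vu.\label{eq:disjoint}
\end{align}
Indeed, $C(g^i)$ is abelian and contains $C(g)$, which gives \eqref{eq:power}.
A nontrivial element of $C(u)\cap C(v)$ would have a non-abelian centralizer,
which gives \eqref{eq:disjoint}.

\section{A quasiconvex free subgroup}

The next lemma is well known (see \cite[5.3.E]{Gr} and \cite{D}). We include
the usual argument for completeness.

\begin{lemma}\label{lem:K}
Let $u,v\in G$ be non-commuting elements. For large $n$ the elements $a=u^n$,
$b=v^n$ freely generate a subgroup $K$, and
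\begin{equation}\label{eq:qi}
\|k\|\le|k|\le\mu\|k\|\qquad\text{for all } k\in K,
\end{equation}
where $\|k\|$ is the reduced length of $k$ in $a,b$ and $\mu=\max\{|a|,|b|\}$.
\end{lemma}

\begin{proof}
Consider the four quasigeodesic rays $(z^n)_{n\ge0}$, where
$z\in\{u^{\pm1},v^{\pm1}\}$. Any two are at infinite Hausdorff distance. For
$z$ and $z^{-1}$ this follows from Proposition \ref{prop:facts}(1). If
infinitely many powers of $u$ were within bounded distance of
$\langle v\rangle$, two of them would lie in one coset $\langle v\rangle r$,
so $\langle u\rangle\cap\langle v\rangle\neq1$, contrary to
\eqref{eq:disjoint}. Hence there is $D$ such that $(z^n\cdot w^n)_1\le D$ for
all $n\geq 0$ and all distinct $z,w\in\{u^{\pm1},v^{\pm1}\}$. Take $n$ so
large that $|a|,|b|\ge2D+2\delta+1$.

Let $1=p_0,p_1,\dots,p_m$ be the elements represented by the initial segments
of a reduced word in $a,b$. Then $(p_{i-1}\cdot p_{i+1})_{p_i}\le D$ for
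$0<i<m$. We claim that $(p_0\cdot p_{i+1})_{p_i}\le D+\delta$ for $0\le i<m$.
This is clear for $i=0$. If it holds for $i-1$, then
\[
(p_{i-1}\cdot p_0)_{p_i}=d(p_{i-1},p_i)-(p_0\cdot p_i)_{p_{i-1}}>D+\delta,
\]
and \eqref{eq:delta}, applied to $p_{i-1},p_0,p_{i+1}$ with base point $p_i$,
gives the claim for $i$. Consequently
\[
|p_{i+1}|=|p_i|+d(p_i,p_{i+1})-2(p_0\cdot p_{i+1})_{p_i}\ge|p_i|+1 .
\]
Thus $|p_m|\ge m$, which proves freeness and the first inequality. The second
is obvious.
\end{proof}

From now on we fix such $a,b,K$ and $\mu$. For $N\ge1$ define an endomorphism
$\phi_N$ of $K$ by
\[
\phi_N(a)=a^Nb^{3N}a^N,\qquad \phi_N(b)=b^Na^{3N}b^N .
\]
The first word begins and ends with $a$, and the second with $b$. So no
cancellation occurs when they are substituted into a reduced word, and
\begin{equation}\label{eq:expand}
\|\phi_N(k)\|=5N\|k\|\qquad\text{for all }k\in K.
\end{equation}
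In particular, $\phi_N$ is injective, and by \eqref{eq:qi} it is a
quasi-isometric embedding of $K$ in $G$.

\section{The combination theorem}

We need the theorem of M.~Bestvina and M.~Feighn only for HNN-extensions, and
only for annuli with three edges. Let $\iota_{-1},\iota_1\colon K\to G$ be
monomorphisms which are quasi-isometric embeddings, and let
\[
G^*=\langle\, G,t\mid t^{-1}\iota_{-1}(k)\,t=\iota_1(k),\ k\in K\,\rangle .
\]

\begin{definition}
An \emph{annulus} consists of signs
$\epsilon_{-1},\epsilon_0,\epsilon_1\in\{\pm1\}$, elements
$c_{-1},c_0,c_1\in K$ and elements $g_{-1},g_0\in G$ such that
\[
g_i^{-1}\,\iota_{\epsilon_i}(c_i)\,g_i=\iota_{-\epsilon_{i+1}}(c_{i+1})
\qquad(i=-1,0).
\]
It is \emph{essential} if the word
$t^{\epsilon_{-1}}g_{-1}t^{\epsilon_0}g_0t^{\epsilon_1}$ is reduced, that is,
if $g_i\notin\iota_{\epsilon_i}(K)$ whenever $\epsilon_{i+1}=-\epsilon_i$. Its
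\emph{width} is $\max\{|g_{-1}|,|g_0|\}$ and its \emph{girth} is $\|c_0\|$. It
is \emph{$\lambda$-hyperbolic} if
$\max\{\|c_{-1}\|,\|c_1\|\}\ge\lambda\|c_0\|$.
\end{definition}

An annulus can be read backwards, by inverting the above word and exchanging
$c_{-1}$ with $c_1$. This changes the sign of $\epsilon_0$ and preserves the
four notions just defined.

\begin{theorem}[Bestvina--Feighn {\cite{BF1}, \cite[Theorem 1.2]{BF2}}]
\label{thm:BF}
Suppose there is $\lambda>1$ such that, for every $\rho>0$, all essential
annuli of width at most $\rho$ and of sufficiently large girth (depending on
$\rho$) are $\lambda$-hyperbolic. Then $G^*$ is word hyperbolic.
\end{theorem}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:mal} below, we can choose $N\ge\mu$ so that $\phi_N(K)$ is
malnormal in $G$. Put $\phi=\phi_N$, let $\iota_{-1}$ be the inclusion of $K$,
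and let $\iota_1=\phi$. The resulting HNN-extension $G^*$ is the group
\eqref{eq:main}, and it contains $G$.

To prove that $G^*$ is hyperbolic, let $\rho>0$ and consider an essential
annulus of width at most $\rho$ and girth at least $\rho$. Then $c_0\ne1$.
Reading the annulus backwards if necessary, we may assume that $\epsilon_0=1$,
so that
\[
g_0^{-1}\phi(c_0)g_0=\iota_{-\epsilon_1}(c_1).
\]
If $\epsilon_1=-1$, the right-hand side is $\phi(c_1)$. Malnormality then
gives $g_0\in\phi(K)$, and the annulus is not essential. So $\epsilon_1=1$ and
the right-hand side is $c_1$. By \eqref{eq:qi} and \eqref{eq:expand},
\[
\mu\|c_1\|\ge|c_1|\ge|\phi(c_0)|-2\rho\ge(5N-2)\|c_0\|\ge3\mu\|c_0\| .
\]
Thus the annulus is $3$-hyperbolic, and $G^*$ is word hyperbolic by Theorem
\ref{thm:BF}.

Generate $G^*$ by $t$ and the generators of $G$. The element
$\phi^n(a)=t^{-n}at^n$ has length at most $2n+|a|$ in $G^*$, whereas its
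length in $G$ is at least $\|\phi^n(a)\|=(5N)^n$. Hence $G$ is not quasiconvex
in $G^*$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A such a group is virtually cyclic. Being torsion-free, it is
cyclic.
\end{proof}

It remains to show that $\phi_N(K)$ is malnormal for large $N$. We do this
first in $K$ and then in $G$.

\section{Malnormality in the free subgroup}

Let $T$ be the Cayley tree of $K$ with respect to $a,b$, with metric $d_T$.
Its vertices are elements of $G$, and $d_T\le d\le\mu d_T$ on them by
\eqref{eq:qi}. A \emph{line} is a bi-infinite geodesic of $T$. When working in
$G$ we identify a line with its sequence of vertices. Every nontrivial
$k\in K$ acts by translation along a unique line, its \emph{axis}, which is at
finite Hausdorff distance from $\langle k\rangle$.

\begin{definition}
A \emph{corner} of a line is a vertex at which an $a$-edge and a $b$-edge of
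that line meet. A \emph{run} is the segment between two consecutive corners. A
line is \emph{$N$-sparse} if it has a corner and any two distinct corners are
at $d_T$-distance at least $N$.
\end{definition}

\begin{lemma}\label{lem:free}
Let $N\ge1$ and $H=\phi_N(K)$. Then the axis of every nontrivial element of
$H$ is $N$-sparse, and $H$ is malnormal in $K$.
\end{lemma}

\begin{proof}
Write $h\in H\setminus\{1\}$ as $\phi_N(wkw^{-1})$ with $k$ cyclically
reduced. The axis $\ell$ of $h$ is the line through $\phi_N(w)$ labeled by the
bi-infinite repetition of $\phi_N(k)$. It is therefore a concatenation of
\emph{blocks}, with endpoints in $H$, each labeled by
\[
(a^Nb^{3N}a^N)^{\pm1}\quad\text{or}\quad(b^Na^{3N}b^N)^{\pm1}.
\]
A run is either the middle part of a block, or an outer part, or the union of
two adjacent outer parts. Its length is $3N$, $N$ or $2N$ respectively. Thus
$\ell$ is $N$-sparse. Moreover, the blocks can be recognized from the label of
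$\ell$: they are the runs of length $3N$, extended by $N$ edges at each end.

Now let $g\in K$ and suppose that $ghg^{-1}\in H$. Then $g$ maps $\ell$ onto
the axis of $ghg^{-1}$, preserving labels, so it maps blocks to blocks.
Looking at an endpoint of a block, we get $gh_1=h_2$ with $h_1,h_2\in H$.
Hence $g\in H$.
\end{proof}

\section{Malnormality in the ambient group}

Let $R$ be the constant given by Proposition \ref{prop:facts}(3) for our
$\mu$, and put
\[
M=2\cdot\#\{r\in G:|r|\le R\}.
\]
These numbers do not depend on $N$.

\begin{lemma}\label{lem:corner}
Let $N>2\mu M+2R$, let $\ell,\ell'$ be $N$-sparse lines, and let $g\in G$. If
$g\ell$ and $\ell'$ are at finite Hausdorff distance in $G$, then $g\in K$.
\end{lemma}

\begin{proof}
Let $x$ be a corner of $\ell$. Since $N>M$, there are signs $\alpha,\beta$
such that $\ell$ contains the vertices
\[
xa^{\alpha i},\quad xb^{\beta i}\qquad(0\le i\le M).
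\]
For each such vertex $p$, Proposition \ref{prop:facts}(3) provides a vertex
$p'$ of $\ell'$ with $d(gp,p')\le R$. For any two of them,
\[
d_T(p',q')\le d(p',q')\le2\mu M+2R<N .
\]
So the segment of $\ell'$ spanned by all the $p'$ contains at most one corner.
Let $y$ be that corner, or any vertex of the segment if there is none. Then
every $p'$ lies in $y\langle a\rangle\cup y\langle b\rangle$. We will show
that $s=y^{-1}gx$ is trivial.

For each $i=0,\dots,M$ we can write
\[
sa^{\alpha i}=z^jr\qquad\text{with } z\in\{a,b\},\ j\in\mathbb Z,\ |r|\le R .
\]
There are only $M$ pairs $(z,r)$, so two indices $i\ne i'$ give the same pair,
with exponents $j$ and $j'$ say. Then
\[
s\,a^{\alpha(i-i')}s^{-1}=z^{j-j'} .
\]
Taking centralizers and using \eqref{eq:power}, we see that $sC(a)s^{-1}$ is
$C(a)$ or $C(b)$. By the same argument, so is $sC(b)s^{-1}$. Hence conjugation
by $s$ permutes the two distinct infinite cyclic groups $C(a)$ and $C(b)$. It
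follows that $s^2$ normalizes both and that $s^4$ centralizes both. By
\eqref{eq:disjoint}, $s^4=1$. Since $G$ is torsion-free, $s=1$, and so
$g=yx^{-1}\in K$.
\end{proof}

\begin{theorem}\label{thm:mal}
If $N>2\mu M+2R$, then $H=\phi_N(K)$ is malnormal in $G$.
\end{theorem}

\begin{proof}
Suppose that $ghg^{-1}=h'$, where $g\in G$ and $h,h'\in H\setminus\{1\}$. The
axes $\ell,\ell'$ of $h,h'$ are $N$-sparse by Lemma \ref{lem:free}. The set
$g\ell$ is at finite Hausdorff distance from
$g\langle h\rangle=\langle h'\rangle g$, hence from $\langle h'\rangle$, and
hence from $\ell'$. Lemma \ref{lem:corner} gives $g\in K$, and then Lemma
\ref{lem:free} gives $g\in H$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
A non-cyclic subgroup $\Gamma\le G$ is non-abelian by Proposition
\ref{prop:facts}(1), so the elements $u,v$ of Lemma \ref{lem:K} can be chosen
in $\Gamma$. Thus $\Gamma$ contains a free subgroup of rank two which is
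malnormal and quasiconvex in $G$, namely $\phi_N(K)$ for large $N$. This
recovers Theorem 7.7 of the arXiv version of \cite{Kap} as well.
\end{remark}

\end{document}
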